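# Intrinsic characteristic classes of Lie algebroids beyond transversality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frejlich proved that the intrinsic characteristic classes of a Lie algebroid are preserved by pullback along transverse maps. We treat arbitrary morphisms. We determine exactly which pointwise bounds on the corank of a morphism force it to preserve a given class, with no regularity assumption on the degeneracy locus. We also compute the failure of functoriality by a Riemann–Hurwitz formula, which covers every pullback Lie algebroid, and by a formula for blow-ups. As an application, the intrinsic classes of the zero tangent bundle of a two-sided hypersurface determine the real Pontryagin classes of the hypersurface.

## 1. Introduction

A Lie algebroid $A\to M$ has intrinsic classes $\operatorname{char}^q(A)\in H^{2q-1}(A)$ [Fe, C1, CF]. The first is the modular class, and those with $q$ even vanish. **Throughout, $q$ is a positive odd integer.**

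Let $\Phi:B\to A$ be a morphism of Lie algebroids covering $\phi:N\to M$, with $N$ connected. Its *defect* is
$$\delta^q(\Phi)=\operatorname{char}^q(B)-\Phi^*\operatorname{char}^q(A)\in H^{2q-1}(B).$$

### Previous results

Crainic [C2] and Ginzburg [Gi] proved Morita invariance under connectivity assumptions. Kosmann-Schwarzbach, Laurent-Gengoux and Weinstein [KLW] studied $\delta^1$ for arbitrary morphisms. They showed that it vanishes for transverse pullbacks but not for all pullbacks, and asked how the higher classes behave under morphisms. To my knowledge, the best functoriality result for the higher classes is the following.

> **Theorem** (Frejlich [Fr]). If $\phi$ is transverse to $A$, then $\operatorname{char}^q(\phi^!A)=\phi^*\operatorname{char}^q(A)$ for all $q$.

Related secondary classes were constructed for base-preserving morphisms [Va], for representations up to homotopy [Me], and for $Q$-manifolds [LMS]. Pullbacks of representations up to homotopy along homotopic morphisms are isomorphic [BF]. For Lie $n$-algebroids, the modular class is invariant under homotopy equivalence [CL, La].

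### New results

The *relative tangent complex* of $\Phi$, placed in degrees $0,1,2$, is
$$T_\Phi:\qquad B\xrightarrow{\ b\mapsto(\rho b,\Phi b)\ }TN\oplus\phi^*A\xrightarrow{\ (v,a)\mapsto\phi_*v-\rho a\ }\phi^*TM .$$
Let $H_x$ be its cohomology at $x\in N$. Define the *corank* of $\Phi$ by
$$k(x)=\max\big(\dim H_x^{\rm even},\ \dim H_x^{\rm odd}\big).$$
Then $k\equiv0$ exactly when $\phi$ is transverse to $A$ and $\Phi$ identifies $B$ with $\phi^!A$. So Frejlich's theorem is the case $k\equiv 0$ of the following.

**Theorem A.** *Let $\Phi$ be any morphism. Then $\delta^q(\Phi)=0$ in each of these cases:*

*(a) $\max k<q$ and $\max k-\min k\le1$;*

*(b) for every $j\ge1$, the set $\{k=j\}$ is empty or has Hausdorff dimension less than $2(q-j)$.*

*Condition (a) is optimal. If $0\le k_0\le k_1$ are integers with $k_1\ge q$ or $k_1-k_0\ge2$, there is a morphism with $k_0\le k\le k_1$ and $\delta^q\neq0$.*

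For example, a morphism with $k\le1$ preserves all classes except possibly the modular class, however wild the set $\{k=1\}$ is. Also, every morphism preserves $\operatorname{char}^q$ when $q>\max k+\frac12\dim N$.

To compute nonzero defects we need some definitions. As in [Kl], a *divisor* $D$ is a sheaf of ideals of smooth functions, locally generated by one function $f$ with nowhere dense zero set. Its zero set is denoted $|D|$. It is *invariant* if $d_Bf/f$ extends smoothly across $|D|$. For an invariant divisor $D$ and a vector bundle $F$ defined near $|D|$, put
$$\operatorname{Res}^q(D,F)=\big[\,d_B\log r\wedge\operatorname{tr}(R_F^{\,q-1})\,\big]\in H^{2q-1}(B).\tag{1}$$
Here $r$ is locally a positive smooth multiple of $|f|$ and equals $1$ outside a small neighbourhood of $|D|$. The form $R_F$ is the curvature of an ordinary connection, pulled back by the anchor. We check in §5 that (1) depends only on $D$ and $F|_{|D|}$.

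A complex of vector bundles is *tame* if each differential $\partial^i$ has, in suitable local frames, a Smith normal form
$$\operatorname{diag}(g_1,\dots,g_m)\oplus0,\qquad g_j=f_1\cdots f_j,\tag{2}$$
where the $f_j$ have nowhere dense (possibly empty) zero sets. The frames may depend on $i$. Complexes of constant rank are tame.

**Theorem B (Riemann–Hurwitz formula).** *Suppose $T_\Phi$ is tame. Its cohomology bundles extend from a dense open set to representations $\bar H^i$ of $B$. The functions $f_j$ for $\partial^i$ define invariant divisors $D^i_j$, carrying natural bundles $F^i_j$ of rank $m-j+1$ (see (7)), and*
$$\delta^q(\Phi)=\sum_i(-1)^i\Big(\mathfrak u^q(\bar H^i)+\sum_j\operatorname{Res}^q(D^i_j,F^i_j)\Big).$$

Here $\mathfrak u^q$ is the secondary class of a representation, recalled in §2.

The pullback $\phi^!A=TN\times_{TM}A$ is a vector bundle, and hence a Lie algebroid, exactly when $\nu_\phi=\phi^*TM/(\phi_*TN+\rho A)$ has constant rank. In that case $T_\Phi$ has constant rank and its only cohomology is $H^2=\nu_\phi$. Theorems A and B give:

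**Corollary.** *Whenever $\phi^!A$ exists,*
$$\operatorname{char}^q(\phi^!A)=\phi^*\operatorname{char}^q(A)+\mathfrak u^q(\nu_\phi).$$
*The last term vanishes if $q>\operatorname{rk}\nu_\phi$, or if $\nu_\phi$ has an invariant metric.*

For blow-ups no tameness assumption is needed.

**Theorem C.** *Let $C\subset A$ be a Lie subalgebroid over a connected closed embedded submanifold $Y\subset M$ of positive codimension, with normal bundle $\nu$. Let $p:\widetilde M\to M$ be the real projective blow-up along $Y$, with exceptional divisor $D=\mathbb P(\nu)$ and tautological line $\ell\subset p^*\nu$. The blow-down morphism $\Phi:\operatorname{Bl}(A,C)\to A$ satisfies*
$$\delta^q(\Phi)=\operatorname{Res}^q\big(D,\ p^*(A|_Y/C)\big)-\operatorname{Res}^q\big(D,\ p^*\nu/\ell\big).$$

**Lie $n$-algebroids.** We prove Theorems A and B more generally for morphisms of Lie $n$-algebroids, that is, finite-dimensional $NQ$-manifolds. The classes and the complex $T_\Phi$ are defined in that setting in §3. The case $k\equiv0$ extends the homotopy invariance in [CL, La] to all $q$.

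## 2. Secondary classes of complexes

Write $(\Omega,d)$ for the algebra of forms of $B$. For a Lie $n$-algebroid, this is its algebra of functions. A *connection* on a vector bundle $E\to N$ is a map $\nabla:\Gamma(E)\to\Omega^1\otimes\Gamma(E)$ satisfying the Leibniz rule. Ordinary connections induce such connections through the anchor. A subbundle is *parallel* if $\nabla$ preserves it.

For a path of connections $\nabla_s$ with curvatures $R_s$, set
$$\operatorname{cs}^q(\nabla_0,\nabla_1)=q\int_0^1\operatorname{tr}(\dot\nabla_sR_s^{q-1})\,ds .$$
By Chern–Weil theory, this is independent of the path modulo exact forms, and its differential is $\operatorname{tr}R_1^q-\operatorname{tr}R_0^q$. We use the affine path unless stated otherwise.

Given a metric $h$ on $E$, let $\nabla^h=h^{-1}\nabla^\vee h$ be the $h$-dual of $\nabla$. Put
$$\omega=\tfrac12(\nabla-\nabla^h),\qquad\nabla_t=\tfrac12(\nabla+\nabla^h)+t\omega\quad(-1\le t\le1).$$
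This connection is $h$-metric at $t=0$. Define
$$\mathfrak u^q(E,\nabla)=\frac1{2q}\operatorname{cs}^q(\nabla^h,\nabla)=\frac12\int_{-1}^1\operatorname{tr}(\omega R_t^{q-1})\,dt\ \in\ \Omega^{2q-1}/d\Omega^{2q-2}.\tag{3}$$
It is natural under pullback and vanishes for metric connections.

**Lemma 1.**

1. *$\mathfrak u^q(E,\nabla)$ is independent of $h$.*
2. *$d\,\mathfrak u^q(E,\nabla)=\frac1q\operatorname{tr}R_\nabla^q$, and $\mathfrak u^q(E,\nabla')-\mathfrak u^q(E,\nabla)=\frac1q\operatorname{cs}^q(\nabla,\nabla')$.*
3. *If $E'\subset E$ is parallel, then $\mathfrak u^q(E)=\mathfrak u^q(E')+\mathfrak u^q(E/E')$.*

*Proof.* (1) For a path of metrics $h_s$, we have $\frac d{ds}\nabla^{h_s}=[\nabla^{h_s},\xi_s]$ with $\xi_s=h_s^{-1}\dot h_s$. By the Bianchi identity, the integrand of $\operatorname{cs}^q$ along this path is the exact form $d\operatorname{tr}(\xi_sR_s^{q-1})$.

(2) Passing to $h$-duals replaces curvatures and differences of connections by minus their transposes. As $q$ is odd, it changes the signs of $\operatorname{tr}R^q$ and $\operatorname{cs}^q$. This gives the first formula. For the second, use the path $\nabla'^h\to\nabla^h\to\nabla\to\nabla'$.

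(3) Choose a complement to $E'$. Then $\nabla$ differs from its block-diagonal part by a strictly triangular form. So $\operatorname{cs}^q$ between the two vanishes, and (2) applies. ∎

Let $(E,\partial)$ be a bounded complex of vector bundles, with even and odd parts $E^\pm$. Metrics and connections on $E$ always respect the grading. The *regular set* is the dense open set on which the ranks of the differentials are locally constant.

Call $(E,\partial,\nabla)$ *H-flat* if $\nabla$ commutes with $\partial$ and induces a flat connection on cohomology over the regular set. Two such connections are *equivalent* if they induce the same connection there. Put
$$\mathfrak u^q(E)=\sum_i(-1)^i\mathfrak u^q(E^i,\nabla).$$

**Lemma 2.** *For an H-flat complex, $\operatorname{str}R_\nabla^j=0$ for all $j\ge1$. Hence $\mathfrak u^q(E)\in H^{2q-1}(B)$. Equivalent connections give the same class.*

*Proof.* The supertrace of a chain endomorphism equals its supertrace on cohomology. So $\operatorname{str}R_\nabla^j$ vanishes on the regular set. So does $\operatorname{str}(\dot\nabla_sR_s^{q-1})$ along the affine path between equivalent connections. By continuity both vanish everywhere. Apply Lemma 1(2). ∎

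## 3. The relative tangent complex

We use the standard correspondence between dg modules and representations up to homotopy [AC, Me]. The use of tangent complexes to study Morita maps appears, for groupoids, in [HO].

A locally free dg $\Omega$-module of finite rank can be written as $\Omega\otimes\Gamma(E)$ for a graded vector bundle $E$ [Me, §2]. On $\Gamma(E)$ its differential decomposes by form degree as $\partial+\nabla+\kappa+\cdots$. Since the differential squares to zero, $\partial^2=0$, the connection $\nabla$ commutes with $\partial$, and $R_\nabla=-(\partial\kappa+\kappa\partial)$. Thus $(E,\partial,\nabla)$ is H-flat. Changing the splitting changes $\nabla$ by a null-homotopic term, so it gives an equivalent connection.

The *adjoint module* $\operatorname{ad}_A$ is $\operatorname{Der}\Omega(A)$ with differential $[d,\cdot\,]$, shifted so that $TM$ lies in degree $1$. We set
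$$\operatorname{char}^q(A)=\mathfrak u^q(\operatorname{ad}_A).$$

For a Lie algebroid this is the usual class. Indeed, an ordinary connection $\nabla^A$ on $A$ gives the splitting $b\mapsto\iota_b$, $v\mapsto\nabla^A_v$. For a 1-form $\alpha$ and a function $f$,
$$\big(([d,\iota_b]-\nabla^A_{\rho b})\alpha\big)(a)=\alpha\big([a,b]+\nabla^A_{\rho b}a\big),\qquad\big([d,\nabla^A_v]f\big)(a)=\big([\rho a,v]+\rho\nabla^A_va\big)f .$$
So the underlying complex is $\rho:A\to TM$, with the basic connection
$$\nabla^{\rm bas}_a(b,v)=\big([a,b]+\nabla^A_{\rho b}a,\ [\rho a,v]+\rho\nabla^A_va\big).\tag{4}$$
The class in [Fr] is ours multiplied by a universal constant $\pm2q$.

**Proposition 3.** *For every morphism $\Phi$, the complex $T_\Phi$ carries an H-flat connection with $\mathfrak u^q(T_\Phi)=\delta^q(\Phi)$.*

*Proof.* Up to the shift, $\Phi^*\operatorname{ad}_A=\Omega(B)\otimes_{\Omega(A)}\operatorname{ad}_A$ is the module of derivations $\Omega(A)\to\Omega(B)$ along $\Phi^*$. The tangent map $X\mapsto X\circ\Phi^*$ is a morphism of dg modules $\operatorname{ad}_B\to\Phi^*\operatorname{ad}_A$. Form its shifted cone
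$$\operatorname{ad}_B\oplus\,\Phi^*\operatorname{ad}_A[-1].$$
For Lie algebroids its underlying complex is $T_\Phi$. For Lie $n$-algebroids we take this as the definition of $T_\Phi$.

Splittings of $\operatorname{ad}_B$ and $\operatorname{ad}_A$ give an H-flat connection on $T_\Phi$. It is block triangular, and its diagonal blocks are the connections of $\operatorname{ad}_B$ and $\Phi^*\operatorname{ad}_A$, the latter with reversed parity. Apply Lemma 1(3). ∎

By (4), for Lie algebroids the action on $H^0(T_\Phi)\subset\ker\rho_B$ is the bracket. The action on $H^2(T_\Phi)=\nu_\phi$ is the Bott connection: if $\Phi b=\sum f_l\,\phi^*a_l$, then $\nabla_b[\phi^*v]=\sum f_l\,[\phi^*[\rho a_l,v]]$.

## 4. Proof of the vanishing statements in Theorem A

By Proposition 3, it suffices to prove $\mathfrak u^q(E)=0$ for every H-flat complex $E$ whose function $k$ satisfies (a) or (b). Shifting the grading if necessary, assume
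$$\chi:=\operatorname{rk}E^+-\operatorname{rk}E^-\le0,\qquad\text{so that}\qquad k(x)=\dim H^-_x .$$

### 4.1. Compatible local models

We use spectral cut-offs, as in the construction of determinant lines [Qu]. Fix an auxiliary metric on $E$. The adjoint $\partial^*$ and the Laplacian $\Delta=\partial\partial^*+\partial^*\partial$ always refer to this metric.

Let $\{U_i\}$ be a locally finite open cover of $N$. Let $\varepsilon_i>0$ be numbers such that $\varepsilon_i$ is not an eigenvalue of $\Delta$ anywhere on $U_i$. Over $U_i$ we have
$$E=S_i\oplus L_i,$$
where $S_i$ and $L_i$ are the sums of the eigenspaces with eigenvalues smaller and larger than $\varepsilon_i$. Both are smooth subcomplexes, and $L_i=\partial^*L_i\oplus\partial L_i$ is acyclic. In particular $\operatorname{rk}S_i^+-\operatorname{rk}S_i^-=\chi$.

We will use the following procedure three times.

*Shrinking and gluing.* Choose an open cover $\{U_i'\}$ with $\overline{U_i'}\subset U_i$. Every point has a neighbourhood $V$ such that $J=\{i:V\cap U_i'\ne\emptyset\}$ is finite and $V\subset U_i$ for all $i\in J$. Consider conditions on a metric or a connection, indexed by $i$, that are preserved under gluing by partitions of unity. If on each such $V$ we can meet the conditions for all $i\in J$, then one global object meets the $i$-th condition on $U_i'$ for every $i$. We then rename $U_i'$ as $U_i$.

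**Lemma 4.** *After shrinking the cover and replacing $\nabla$ by an equivalent connection, there is a metric $h$ with the following property. Over each $U_i$, the bundles $S_i$ and $L_i$ are $h$-orthogonal and parallel, and $\nabla$ is $h$-metric on $L_i$.*

*Proof.* Over a set $V$ as above, let $e_1<\dots<e_s$ be the distinct values $\varepsilon_i$ with $i\in J$, and let $e_{s+1}=\infty$. Then
$$E|_V=S\oplus\bigoplus_{l=1}^s(G_l\oplus\partial G_l).\tag{5}$$
Here $S$ corresponds to the eigenvalues below $e_1$, and $G_l$ is the image under $\partial^*$ of the part with eigenvalues in $(e_l,e_{l+1})$. Each map $\partial:G_l\to\partial G_l$ is an isomorphism.

Choose a metric over $V$ making (5) orthogonal and these maps isometric. Shrinking and gluing gives a global metric $h$ such that, over each $U_i$, the bundles $S_i$, $\partial^*L_i$, $\partial L_i$ are mutually orthogonal and $\partial:\partial^*L_i\to\partial L_i$ is an isometry.

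Now form (5) for the shrunken cover. It is $h$-orthogonal, and each $\partial:G_l\to\partial G_l$ is an $h$-isometry. Define a connection over $V$ as the direct sum of:

- $\operatorname{pr}_S\circ\nabla$ on $S$;
- any $h$-metric connection on each $G_l$;
- the transport of that connection by $\partial$ to $\partial G_l$.

It commutes with $\partial$. It induces the same connection as $\nabla$ on cohomology over the regular set, because $\operatorname{pr}_S$ is a chain map inducing the identity on cohomology. It also has the required properties for all $i\in J$. Shrink and glue again. ∎

From now on $\nabla$ and $h$ are as in Lemma 4. By Lemma 2 this does not change $\mathfrak u^q(E)$.

### 4.2. A vanishing criterion

Let $\mathbb I=[-1,1]$, and let $\widetilde\Omega$ be the algebra of forms of $B\times T\mathbb I$. Call a form *relative* if its pullbacks to $t=\pm1$ vanish. Call it *negligible* if it is the differential of a relative form. The Poincaré lemma in $t$, the Leibniz rule and Stokes' formula give, respectively:

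- A closed form whose pullback to one slice $t=\text{const}$ is exact is itself exact. In particular, closed relative forms are exact.
- The product of a closed relative form and an exact form is negligible.
- The fibre integral $\int_{\mathbb I}$ of a negligible form is exact.

On the pullback of $E$ to $N\times\mathbb I$, take the connection $\widetilde\nabla=\nabla_t+dt\,\frac{\partial}{\partial t}$. Its curvature is $\widetilde R=R_t+dt\wedge\omega$. The forms $\tau_j=\operatorname{str}\widetilde R^j$ are closed, and they are relative by Lemma 2. By (3),
$$\Big[\int_{\mathbb I}\tau_q\Big]=2q\,\mathfrak u^q(E).$$

For a bundle $X$ with connection over $B\times T\mathbb I$, write $c(X)=\det(1+zR_X)$. This is a polynomial in $z$ of degree at most $\operatorname{rk}X$, with closed coefficients. It is multiplicative for parallel subbundles and quotients. Set
$$\beta=\sum_{j\ge0}\beta_jz^j=\frac{c(E^+)}{c(E^-)}=\exp\sum_{j\ge1}\frac{(-1)^{j-1}}j\,\tau_jz^j .$$
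The $\beta_j$ with $j\ge1$ are closed and relative. The form $\beta_q-\tau_q/q$ is a linear combination of products of at least two $\tau_j$, so it is negligible.

Over $U_i\times\mathbb I$, the connection $\widetilde\nabla$ preserves $S_i$ and $L_i$. On $L_i$ we have $\omega=0$, so $\widetilde\nabla$ commutes with $\partial$ there. Since $L_i$ is acyclic, $c(L_i^+)=c(L_i^-)$. Therefore
$$\beta=c(S_i^+)/c(S_i^-)\qquad\text{over }U_i\times\mathbb I.\tag{6}$$

**Lemma 5.** *Suppose there is a polynomial $Q=1+\sum_{0<j<q}Q_jz^j$, with each $Q_j\in\widetilde\Omega^{2j}\otimes\mathbb C$ exact, such that $\beta Q$ has degree less than $q$ in $z$. Then $\mathfrak u^q(E)=0$.*

*Proof.* The coefficient of $z^q$ in $\beta Q$ gives $\beta_q=-\sum_{0<j<q}\beta_{q-j}Q_j$, which is negligible. Hence $\tau_q$ is negligible and $\int_{\mathbb I}\tau_q$ is exact. Taking real parts gives a real primitive. ∎

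In both cases below, the cover is obtained as follows. For each $x$, choose $\varepsilon_x>0$ below all positive eigenvalues of $\Delta_x$. Choose a small connected neighbourhood of $x$ on which $\varepsilon_x$ is not an eigenvalue. The corresponding bundle $S$ has fibre $\ker\Delta_x\cong H_x$ at $x$, so $\operatorname{rk}S^-=k(x)$. Pass to a locally finite refinement and apply Lemma 4. Then
$$k(y)\le\operatorname{rk}S_i^-\le\max k\qquad(y\in U_i).$$

### 4.3. Case (a)

On $U_i\cap U_j$ with $\varepsilon_i\le\varepsilon_j$, there is a parallel decomposition
$$S_j^-=S_i^-\oplus(S_j^-\cap L_i^-).$$
The last summand has rank at most $\max k-\min k\le1$. Its connection is metric, and a metric connection on a real line bundle is flat. Hence the polynomials $c(S_i^-)$ agree on overlaps and define a global polynomial $Q$.

By (6), $\beta Q=c(S_i^+)$ locally. So both $Q$ and $\beta Q$ have degree at most $\max k<q$. It remains to show that the $Q_j$ are exact.

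At $t=0$ the connection is metric, so its curvature is traceless. Thus $Q_1$ vanishes on that slice and is exact.

At $t=1$, over the regular set, $S_i^-$ has the parallel filtration
$$\partial S_i^+\subset S_i^-\cap\ker\partial\subset S_i^- .$$
The middle quotient is $H^-$, which is flat. The other two graded pieces have total rank at most $1$. So for $j\ge2$ the form $Q_j$ vanishes on this slice over the regular set. By continuity it vanishes on the whole slice, and hence it is exact.

Lemma 5 proves (a). ∎

### 4.4. Case (b)

Let $W=N\times\mathbb C^{q-1}$. We first find a bundle map $w:E^-_{\mathbb C}\to W$ that is injective on $(\ker\Delta_x)^-_{\mathbb C}$ for every $x$.

Embed $E^-_{\mathbb C}$ in $N\times\mathbb C^n$, and let $\mathcal W=\operatorname{Hom}(\mathbb C^n,\mathbb C^{q-1})$. The sets $Y_j=\{k=j\}$ are empty for $j\ge q$. For $1\le j<q$, cover $Y_j$ by countably many open sets $U$, each carrying a spectral bundle $S^-$ of rank $j$. On $Y_j\cap U$ this bundle equals $(\ker\Delta)^-$. The set
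$$\{(x,\mathfrak l,w):\ x\in U,\ \mathfrak l\in\mathbb P(S^-_{x}\otimes\mathbb C),\ w\in\mathcal W,\ w|_{\mathfrak l}=0\}$$
is a smooth fibre bundle over $U$. Its fibres have real dimension
$$2(j-1)+\dim_{\mathbb R}\mathcal W-2(q-1)=\dim_{\mathbb R}\mathcal W-2(q-j).$$
By hypothesis, its part over $Y_j\cap U$ has Hausdorff dimension less than $\dim_{\mathbb R}\mathcal W$. That part therefore projects to a null set in $\mathcal W$. So almost every $w\in\mathcal W$ has the required property.

Choose the cover fine enough that $w$ is injective on $S^-_{i,\mathbb C}$ over $U_i$, and apply Lemma 4.

Next we construct a connection on $W$ over $B\times T\mathbb I$ for which every map $w:S^-_{i,\mathbb C}\to W$ intertwines the connections. Over a set $V$ as in §4.1, take $i\in J$ with $\varepsilon_i$ largest. Transport $\widetilde\nabla$ to $w(S^-_{i,\mathbb C})$, and take any connection on a complement. This works for all indices in $J$, because their bundles are parallel subbundles of $S_i^-$. Shrink and glue.

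Put $Q=c(W)$. It has degree less than $q$. Its coefficients $Q_j$ with $j\ge1$ are exact, because $W$ is trivial. By (6), over $U_i\times\mathbb I$,
$$\beta Q=c(S_i^+)\cdot c\big(W/w(S^-_{i,\mathbb C})\big).$$
This has degree at most $q-1+\chi<q$. Lemma 5 proves (b). ∎

Optimality is proved in §7.

## 5. Residues and the proof of Theorem B

We first justify (1). Let $D$ be an invariant divisor and $U$ an open neighbourhood of $|D|$. Cover $N$ by open subsets of $U$ carrying generators $f_\alpha$, together with $N\setminus|D|$ carrying the generator $1$. For a subordinate partition of unity $\psi_\alpha$, put $r=\prod|f_\alpha|^{\psi_\alpha}$.

Locally $r=e^g|f|$ with $g$ smooth. Also $r=1$ outside a closed subset of $N$ contained in $U$. So
$$\lambda=d\log r$$
is a smooth closed element of $\Omega^1$ supported in $U$.

Changing $r$ adds to $\lambda$ a term $dg$ with $g$ supported in $U$. Changing the connection on $F$ changes $\operatorname{tr}R_F^{q-1}$ by an exact form on $U$. In both cases the form in (1) changes by the differential of a form supported in $U$. Finally, bundles that are isomorphic over the closed set $|D|$ are isomorphic near it. So $\operatorname{Res}^q(D,F)$ depends only on $D$ and $F|_{|D|}$, and it is additive in $F$.

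A bundle map $\iota:E'\to E$ is an *elementary modification along $D$* if in suitable local frames it is $\operatorname{diag}(1_s,f\cdot1_{s'})$. Here $f$ generates $D$, and $s,s'$ are fixed. Its *cokernel bundle* is $F=\operatorname{coker}(\iota|_{|D|})$.

**Proposition 6.** *Let $\iota:E'\to E$ be an elementary modification along an invariant divisor $D$, with cokernel bundle $F$. For any connections $\nabla'$ and $\nabla$ intertwined by $\iota$,*
$$\mathfrak u^q(E',\nabla')-\mathfrak u^q(E,\nabla)=\operatorname{Res}^q(D,F).$$

*Proof.* Let $(\nabla_1',\nabla_1)$ be another intertwined pair. The forms $\operatorname{cs}^q(\nabla',\nabla_1')$ and $\operatorname{cs}^q(\nabla,\nabla_1)$ agree off $|D|$, and hence everywhere. By Lemma 1(2), the left side is independent of the pair. We construct a convenient one.

Choose auxiliary metrics. On a neighbourhood $U$ of $|D|$, the $s$ largest eigenvalues of $\iota^*\iota$ are positive and separated from the others. The image under $\iota$ of the sum of their eigenspaces is a subbundle $G\subset E|_U$ of rank $s$. A complement of $G$ extends the cokernel bundle, and we denote it by $F$ as well.

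As sheaves on $U$,
$$\iota\,\Gamma(E')=\Gamma(G)\oplus f\,\Gamma(F).$$
Indeed, the right side is contained in the left, and both have local frames whose determinants are unit multiples of $f^{s'}$.

After shrinking $U$, choose a metric $h$ on $E$ and an $h$-metric connection $\nabla$, induced by an ordinary connection, such that $G$ and $F$ are orthogonal and parallel over $U$. Since $D$ is invariant, $\nabla$ induces a connection $\nabla'$ on $E'$.

Define $h'=h|_G\oplus r^{-2}h|_F$ over $U\setminus|D|$, and $h'=h$ outside $U$. This extends to a smooth metric on $E'$. The connection $\nabla'-\lambda\operatorname{pr}_F$ is $h'$-metric, so for $(E',\nabla',h')$ we have $\omega=\lambda\operatorname{pr}_F$.

Since $\lambda$ is closed and $\operatorname{pr}_F$ is parallel, the curvature $R_t$ is independent of $t$. Formula (3) gives $\mathfrak u^q(E',\nabla')=\lambda\wedge\operatorname{tr}R_F^{q-1}$, while $\mathfrak u^q(E,\nabla)=0$. ∎

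**Proof of Theorem B.** Let $E=T_\Phi$, with the connection of Proposition 3.

By (2), the kernel and image of $\partial^i$ extend from a dense open set to subbundles $K^i\subset E^i$ and $I^{i+1}\subset E^{i+1}$. By continuity these are parallel, $I^i\subset K^i$, and $\bar H^i=K^i/I^i$ is flat. Lemma 1(3) gives
$$\delta^q(\Phi)=\sum_i(-1)^i\Big(\mathfrak u^q(\bar H^i)+\mathfrak u^q(E^i/K^i)-\mathfrak u^q(I^{i+1})\Big).$$

Fix $i$. The ideal of $j\times j$ minors of $\partial^i$ is generated by $g_1\cdots g_j$. So the $g_j$ and $f_j$ are determined up to units, and the $f_j$ define global divisors $D_j^i$.

Let $\theta$ and $\theta'$ be the connection matrices of $E^i$ and $E^{i+1}$ in the frames of (2). The diagonal entries of the identity $d\partial^i=\partial^i\theta-\theta'\partial^i$ read
$$dg_j=g_j(\theta_{jj}-\theta'_{jj}).$$
Thus $dg_j/g_j$ is smooth, and so is $df_j/f_j$. The divisors are therefore invariant.

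With $g_0=1$, consider the globally defined sheaves
$$\partial^i\Gamma(E^i)+g_j\,\Gamma(I^{i+1}),\qquad0\le j\le m.$$
They are preserved by $\nabla$. If $e_1,\dots,e_m$ is the frame of $I^{i+1}$ from (2), the $j$-th sheaf has the frame $g_{\min(l,j)}e_l$, $1\le l\le m$. So it is the sheaf of sections of a vector bundle $\Lambda_j$. We obtain maps intertwining the connections,
$$E^i/K^i\cong\Lambda_m\to\Lambda_{m-1}\to\dots\to\Lambda_0=I^{i+1}.$$
The map $\Lambda_j\to\Lambda_{j-1}$ has matrix $\operatorname{diag}(1_{j-1},f_j\cdot1_{m-j+1})$. Define
$$F_j^i=\operatorname{coker}\big((\Lambda_j\to\Lambda_{j-1})|_{|D_j^i|}\big).\tag{7}$$
Applying Proposition 6 to each step gives
$$\mathfrak u^q(E^i/K^i)-\mathfrak u^q(I^{i+1})=\sum_j\operatorname{Res}^q(D_j^i,F_j^i).\qquad∎$$

## 6. Proof of Theorem C

We recall the blow-up $B=\operatorname{Bl}(A,C)$ from [GL, DS, Sc]. Its sections are the sections of $p^*A$ that take values in $p^*C$ along $D$. They are generated by the $p^*a$ with $a|_Y\in\Gamma(C)$. The anchor of such a section is the lift of $\rho a$, which is tangent to $D$. So $D$ is invariant. The morphism $\Phi$ is an isomorphism off $D$.

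By definition, $\Phi:B\to p^*A$ is an elementary modification along $D$ with cokernel bundle $p^*(A|_Y/C)$.

In standard charts, $p(y,x,w)=(y,x,xw)$ and $D=\{x=0\}$. So $p_*:T\widetilde M\to p^*TM$ is an elementary modification with cokernel bundle $p^*\nu/\ell$. Along $D$, its kernel is the tangent bundle to the fibres of $D\to Y$.

These two maps need not intertwine the basic connections. We adjust the connections so that they do.

Choose ordinary connections $\nabla^A$ on $A$ and $\nabla^B$ on $B$. Consider the tensor
$$\Sigma(v,b)=(p^*\nabla^A)_v(\Phi b)-\Phi(\nabla^B_vb),\qquad v\in T\widetilde M,\ b\in B.$$
Along a fibre $p^{-1}(y)\subset D$, the section $\Phi b$ is a map into $C_y$, and $p^*\nabla^A$ is ordinary differentiation. Hence $\Sigma(v,b)\in C_y$ for $v\in\ker p_*$.

Use local frames in which $\Phi$ and $p_*$ are diagonal with entries $1$ and $x$. We have just shown that an entry of $\Sigma(\cdot,b)$ is divisible by $x$ whenever the corresponding diagonal entries of $\Phi$ and $p_*$ are both $x$. Therefore, locally,
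$$\Sigma(v,b)=\Phi\,\eta(v,b)+\zeta(p_*v,b)$$
for smooth tensors $\eta:T\widetilde M\otimes B\to B$ and $\zeta:p^*TM\otimes B\to p^*A$. A partition of unity makes this decomposition global. Replacing $\nabla^B$ by $\nabla^B+\eta$, we may assume $\eta=0$.

On the complex $p^*A\to p^*TM$, define the smooth connection
$$\widehat\nabla_b(a,v)=(\Phi^*\nabla^{{\rm bas},A})_b(a,v)-\big(\zeta(\rho a,b),\ \rho\,\zeta(v,b)\big).$$
The correction term is null-homotopic. By Lemma 2, $\widehat\nabla$ therefore computes $\Phi^*\operatorname{char}^q(A)$.

Off $D$, identify $B$ with $A$. There $\nabla^B_vb=\nabla^A_vb-\zeta(v,b)$. By (4), $\Phi\oplus p_*$ intertwines $\nabla^{{\rm bas},B}$ and $\widehat\nabla$ off $D$, and hence everywhere. Apply Proposition 6 to $\Phi$ and to $p_*$, and subtract. ∎

For instance, suppose $Y$ is transverse to $A$ and $C=\rho^{-1}(TY)$. Then $A|_Y/C\cong\nu$, so the defect is $\operatorname{Res}^q(D,\ell)$. It equals $[\lambda]$ for $q=1$ and vanishes for $q\ge3$.

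## 7. Examples and optimality

### 7.1. The zero tangent bundle

Let $Y\subset M$ be a connected, two-sided, closed embedded hypersurface. The vector fields vanishing on $Y$ are the sections of ${}^0TM=\operatorname{Bl}(TM,0_Y)$. Since $\operatorname{char}^q(TM)=0$, Theorem C gives
$$\operatorname{char}^q({}^0TM)=\operatorname{Res}^q(Y,\ TY\oplus\mathbb R).$$

Take a tubular neighbourhood $Y\times\mathbb R$ with normal coordinate $x$. A form of ${}^0TM$ is an ordinary form off $Y$, with a pole of finite order at $x=0$. Write it as $dx\wedge\alpha_x+\gamma_x$, where $\alpha_x$ and $\gamma_x$ are forms on $Y$. Let $\operatorname{res}$ be the coefficient of $x^{-1}$ in the formal Laurent expansion of $\alpha_x$.

The expansion of $\partial\gamma_x/\partial x$ has no $x^{-1}$ term, so $\operatorname{res}\circ d=-d\circ\operatorname{res}$. We obtain a map $H^\bullet({}^0TM)\to H^{\bullet-1}(Y)$. For every bundle $F$ on $Y$,
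$$\operatorname{res}\operatorname{Res}^q(Y,F)=[\operatorname{tr}R_F^{q-1}]\in H^{2q-2}(Y).\tag{8}$$

Thus the classes $\operatorname{char}^q({}^0TM)$ determine the Pontryagin character of $Y$, and hence its real Pontryagin classes. For example, $\operatorname{char}^3({}^0TM)\ne0$ whenever $Y$ is a compact oriented 4-manifold of nonzero signature.

### 7.2. Optimality when $k_1\ge q$

Let $A=\mathfrak{gl}_{k_1}(\mathbb R)\ltimes\mathbb R^{k_1}$, let $\phi$ be the inclusion of the origin, and let $B=\phi^!A=\mathfrak{gl}_{k_1}(\mathbb R)$. Then $k=k_1$, and $\nu_\phi$ is the standard representation. Its connection form is the Maurer–Cartan form $\vartheta$.

Compare it with the trivial connection using Lemma 1(2). The Corollary gives
$$\delta^q(\Phi)=\Big(\int_0^1(s^2-s)^{q-1}\,ds\Big)\,[\operatorname{tr}\vartheta^{2q-1}].$$
The integral is positive. Classically, $H^\bullet(\mathfrak{gl}_{k_1}(\mathbb R))$ is the exterior algebra on the classes $[\operatorname{tr}\vartheta^{2j-1}]$ with $1\le j\le k_1$ [Fu, §2.1]. So $\delta^q(\Phi)\neq0$.

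The case $k_1=q$ also shows that the strict inequality in (b) cannot in general be replaced by a weak one.

### 7.3. Optimality when $k_1-k_0\ge2$

By §7.2 we may assume $q\ge3$. Let $Y=\mathbb{CP}^{q-1}$, let $M=Y\times\mathbb R$, and let $T={}^0TM$ for the hypersurface $x=0$.

Let $F\to Y$ be the sum of the tautological complex line bundle, viewed as a real plane bundle, and a trivial bundle of rank $k_1-k_0-2$. Then $[\operatorname{tr}R_F^{q-1}]$ is a nonzero multiple of the top power of the hyperplane class.

Choose $G$ with $G\oplus F=Y\times\mathbb R^n$, and pull these bundles back to $M$. Let $E=M\times\mathbb R^n$ be the trivial representation of $T$. Define $E'$ by
$$\Gamma(E')=\Gamma(G)\oplus x\,\Gamma(F).$$
Sections of $T$ map $\Gamma(E)$ into $x\Gamma(E)\subset\Gamma(E')$, so $E'$ is also a representation of $T$. Consider the morphism of semidirect products
$$\Phi:\ B=T\ltimes(E'\oplus\mathbb R^{k_0})\longrightarrow A=T\ltimes E,$$
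which is the identity on $T$, the natural map on $E'$, and zero on the trivial representation $\mathbb R^{k_0}$.

The complex $T_\Phi$ is isomorphic to the direct sum of $B\to A$ and $\operatorname{id}:TM\to TM$. So $k=k_0$ off $Y$ and $k=k_1$ on $Y$.

The complex is tame. Its only nontrivial divisor is $Y$, which carries the bundle $F$. Its only nonzero $\bar H^i$ is the trivial representation $\bar H^0=\mathbb R^{k_0}$. Theorem B gives
$$\delta^q(\Phi)=\operatorname{Res}^q(Y,F).$$
By (8), the pullback of this class along the inclusion $T\to B$ is nonzero. This completes the proof of Theorem A. ∎

With $(k_0,k_1)=(0,2)$, this example has $\dim\{k=2\}=2q-2$, whereas (b) requires $\dim\{k=2\}<2q-4$. So the bound in (b) has the correct growth in $q$. I do not claim that it is optimal for each individual $j$.
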